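\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\def\B{{\mathbb{B}}}
\def\Sph{{\mathbb{S}}}
\def\D{{\mathbb{D}}}
\def\C{{\mathbb{C}}}
\def\T{{\mathbb{T}}}
\def\BB{{\mathcal{B}}}
\def\FF{{\mathcal{F}}}
\def\RR{{\mathcal{R}}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Wild Bloch functions: an elementary proof]{Wild boundary behaviour of Bloch functions in $\C^N$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charpentier, Espoullier and Zarouf showed that the dilates of a generic little Bloch function, on the ball or on the polydisc of $\C^N$, approximate every measurable boundary function almost everywhere. We give a short self-contained proof, based on nearly minimising $\int\sqrt{\log^+|f-\vp|}$. It uses neither inner functions nor any theorem of Runge type. It treats both domains at once, and works for every Borel probability measure on the sphere or on the torus.
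\end{abstract}

\maketitle

\section{Introduction and statement of the result}

The aim of this note is to derive from first principles a theorem of Charpentier, Espoullier and Zarouf \cite{CEZ} on the boundary behaviour of typical little Bloch functions.

Fix $N\geq1$. The pair $(\Omega,\Gamma)$ will be either the unit ball and the unit sphere $(\B_N,\Sph_N)$ of $\C^N$, or the polydisc and the torus $(\D^N,\T^N)$. For $f$ holomorphic in $\Omega$, write $\partial_kf=\partial f/\partial z_k$ and $\RR f=\sum_kz_k\partial_kf$, and set
\[
\beta f(z)=
\begin{cases}
(1-|z|^2)\,|\RR f(z)| & \text{if }\Omega=\B_N,\\[2pt]
\sum_{k=1}^N(1-|z_k|^2)\,|\partial_kf(z)| & \text{if }\Omega=\D^N.
\end{cases}
\]
The functions for which
\[
\|f\|_{\BB}:=|f(0)|+\sup_{\Omega}\beta f
\]
is finite form a Banach space, the Bloch space of $\Omega$. The closure of the polynomials in it is the little Bloch space $\BB_0(\Omega)$.

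It has long been known that Bloch functions may behave badly along radii. In the disc, $\sum_kz^{2^k}$ has no finite radial limit. Ullrich \cite{Ullrich} found such an example in the ball, using homogeneous polynomials of the kind introduced by Ryll and Wojtaszczyk \cite{RW}. The result of \cite{CEZ} says that far worse behaviour is typical in the sense of Baire. We prove it in the following form.

\begin{maintheorem}
Let $\mu$ be a Borel probability measure on $\Gamma$, and let $(r_n)_n$ be a sequence in $(0,1)$ tending to $1$. Every $f$ in some dense $G_\delta$ subset of $\BB_0(\Omega)$ has the following property. For each $\mu$-measurable $\vp:\Gamma\to\C$ there is an increasing sequence of integers $(n_k)_k$ such that, for $\mu$-a.e.\ $\zeta\in\Gamma$,
\[
f(r_{n_k}(\zeta-w)+w)\to\vp(\zeta)\quad\text{as }k\to\infty,
\]
for all $w\in\Omega$, and uniformly for $w$ in compact subsets of $\Omega$.
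\end{maintheorem}

Taking for $\mu$ the normalised Lebesgue measure of $\Sph_N$ or of $\T^N$ gives the two assertions of the main theorem of \cite{CEZ}. Earlier results of this type, for the space of all holomorphic functions on the ball and for growth spaces, are due to Bayart \cite{Bayart}.

\medskip

As usual in the theory of universality \cite{BGNP}, the whole difficulty lies in a \emph{simultaneous approximation} statement, here Lemma \ref{lem-approx}: one needs a polynomial of small Bloch norm that is close to a given continuous function on most of $\Gamma$. For Lebesgue measure on the circle this is due to Limani \cite{Limani}, who composes polynomials with the inner functions of small hyperbolic derivative constructed by Aleksandrov, Anderson and Nicolau \cite{AAN}. The proof for the ball in \cite{CEZ} relies in addition on Doubtsov's singular symmetric pluriharmonic measures \cite{Doubtsov}, a lemma on polynomial convexity, the Oka--Weil theorem, and the invariance of Lebesgue measure under inner maps. The polydisc is handled there by a separate argument.

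None of these tools is needed below. Among the entire functions obeying a fixed Bloch bound, we take one that nearly minimises
\[
\int_\Gamma\sqrt{\log^+|f-\vp|}\,d\mu .
\]
If $|f-\vp|$ were large on a sizeable set, we could add to $f$ a sum of narrow peak functions placed on that set. This preserves the Bloch bound, because the peaks live where $\beta f$ is almost zero. For a suitable phase it also lowers the integral by a definite amount, because $\log|x|$ is harmonic and the square root is strictly concave. This contradicts near minimality.

The ingredients of this argument have their own history. Sums of peak functions over separated sets were used by Hakim and Sibony \cite{HS} and by L{\o}w \cite{Low} on the inner function problem. Choosing their signs by averaging is a standard way to obtain Ryll--Wojtaszczyk polynomials, see \cite[Chapter 2]{Rudin}, and Lemma \ref{lem-peaks} is a simple variant of these constructions. Lowering a non-convex integral by holomorphic perturbations, and allowing arbitrary measures, are ideas from Aleksandrov's work on inner functions \cite{Al82,Al84}. Concave functions of $\log|x|$ are the classical test functions for the recurrence of planar random walks \cite{MPW}. Recurrence was also used recently by Ivrii \cite{Ivrii} to study the radial behaviour of a random lacunary series. The contribution of this note is to combine these ideas into a direct proof of Lemma \ref{lem-approx}.

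\medskip

Section 2 contains the approximation lemma and Section 3 the routine category argument. Section 4 makes two comments on the scope of the method.

\begin{notations}
We write $\langle z,a\rangle=\sum_kz_k\overline{a_k}$. Distances in $\C^N$ are Euclidean, for both domains. The normalised Lebesgue measure of the unit circle $\T$ is $m$, and $\log^+t=\log\max(1,t)$.
\end{notations}

\section{Simultaneous approximation in the ball and the polydisc}

From now on $\mu$ is a fixed Borel probability measure on $\Gamma$. This section is devoted to the following statement.

\begin{lemma}\label{lem-approx}
Let $\ve>0$, $g\in\BB_0(\Omega)$ and $\vp\in C(\Gamma)$. There are a polynomial $P$ and a compact set $E\subset\Gamma$ such that
\[
\|P-g\|_{\BB}<\ve,\qquad \mu(E)>1-\ve,\qquad |P-\vp|<\ve\ \text{ on }E.
\]
\end{lemma}

Besides the triangle inequality, we use two properties of $\beta$. First, if $f$ is entire, then $\beta f$ is continuous on $\overline\Omega$ and vanishes on $\Gamma$. Second,
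\begin{equation}\label{eq-SP}
\sup_\Omega\beta f\leq N\sup_\Omega|f|.
\end{equation}
This is the Schwarz--Pick estimate $(1-|t|^2)|F'(t)|\leq\sup_\D|F|$, applied on the complex lines through $0$ for the ball, and in each variable for the polydisc.

We shall work in the class
\[
\FF=\Big\{f\text{ entire}:\ |f(0)|<1\ \text{ and }\ \sup_\Omega\beta f<1\Big\}.
\]

\subsection{Two elementary lemmas}

The first lemma provides perturbations of fixed size that do not lead out of $\FF$.

\begin{lemma}\label{lem-peaks}
There is a constant $c\in(0,1)$, depending only on $N$, such that for every compact set $A\subset\Gamma$ one can find entire functions $h_n$, $n\geq1$, satisfying:
\begin{enumerate}[(i)]
\item $|h_n|\leq1$ on $\Gamma$, and $h_n\to0$ pointwise on $\Gamma\setminus A$;
\item $\mu(A\cap\{|h_n|\geq c\})\geq\mu(A)/2$;
\item if $f\in\FF$ and $n$ is large enough, then $f+\lambda h_n\in\FF$ for all $\lambda\in\T$.
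\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. Let $\Lambda_n$ be a maximal subset of $A$ whose points are at mutual distances at least $1/n$. The open balls of radius $1/(2n)$ centred at these points are disjoint. Comparing volumes, a ball of radius $\rho$ contains at most $(2n\rho+1)^{2N}$ points of $\Lambda_n$. For $a\in\Lambda_n$ set
\[
p_a(z)=\exp\big(2n^2\langle z-a,a\rangle\big).
\]
We have $2\operatorname{Re}\langle z-a,a\rangle=|z|^2-|a|^2-|z-a|^2$. For both domains, $|z|\leq|a|$ on $\overline\Omega$ and $|z|=|a|$ on $\Gamma$. Hence
\begin{equation}\label{eq-gauss}
|p_a(z)|\leq e^{-n^2|z-a|^2}\quad\text{for }z\in\overline\Omega,\text{ with equality for }z\in\Gamma.
\end{equation}
Grouping the points $a$ according to the integer part $k$ of $n|z-a|$, we get
\[
\sum_{a\in\Lambda_n}|p_a(z)|\leq C:=\sum_{k\geq0}(2k+3)^{2N}e^{-k^2},\qquad z\in\overline\Omega.
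\]
Put $c=1/(2eNC)$ and
\[
h_n=\frac1{2NC}\sum_{a\in\Lambda_n}s_a\,p_a,
\]
where the signs $s_a=\pm1$ will be chosen in the proof of (ii).

\smallskip
(i) Whatever the signs, $|h_n|\leq1/(2N)$ on $\overline\Omega$. Moreover, differentiating $p_a$ gives $\beta p_a\leq2Nn^2|p_a|$. So, if $z\in\overline\Omega$ and $\dist(z,A)\geq\rho>0$, then \eqref{eq-gauss} yields
\begin{equation}\label{eq-far}
|h_n(z)|+\beta h_n(z)\leq(2n\sqrt N+1)^{2N}(1+2Nn^2)\,e^{-n^2\rho^2}.
\end{equation}
The right-hand side tends to $0$ as $n\to\infty$. Since $A$ is closed, (i) follows.

\smallskip
(ii) Let $z\in A$. By maximality, some $a\in\Lambda_n$ satisfies $|z-a|<1/n$, and then $|p_a(z)|\geq1/e$ by \eqref{eq-gauss}. Reversing the sign $s_a$ therefore moves $h_n(z)$ by at least $2c$. Thus $|h_n(z)|\geq c$ for at least half of the choices of signs. Integrating over $A$, we see that the average of $\mu(A\cap\{|h_n|\geq c\})$ over all choices is at least $\mu(A)/2$. We fix a choice for which (ii) holds.

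\smallskip
(iii) Since $\beta f$ is continuous on $\overline\Omega$ and vanishes on $A$, there is $\rho>0$ such that $\beta f(z)\leq1/4$ whenever $z\in\Omega$ and $\dist(z,A)<\rho$. By \eqref{eq-SP} we have $\beta h_n\leq1/2$, so $\beta(f+\lambda h_n)\leq3/4$ at these points. At all other points of $\Omega$, \eqref{eq-far} gives
\[
\beta(f+\lambda h_n)\leq\sup_\Omega\beta f+o(1),
\]
uniformly in $z$ and $\lambda$. Finally $h_n(0)\to0$, again by \eqref{eq-far}. As the two inequalities defining $\FF$ are strict, (iii) follows.
\end{proof}

The second lemma measures what is gained by such a perturbation. For $x,y\in\C$, let
\[
\Phi(x)=\sqrt{\log^+|x|}\qquad\text{and}\qquad D(x,y)=\Phi(x)-\int_\T\Phi(x+\lambda y)\,dm(\lambda).
\]
The function $D$ is continuous on $\C^2$, and $D(x,0)=0$.

\begin{lemma}\label{lem-gain}
If $|x|\geq2$ and $0<|y|\leq1$, then $D(x,y)>0$.
\end{lemma}

\begin{proof}
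The function $\lambda\mapsto\log|x+\lambda y|$ is harmonic near $\overline\D$. On $\T$ it is non-negative and not constant. The Cauchy--Schwarz inequality is therefore strict, and the mean value property gives
\[
\int_\T\sqrt{\log|x+\lambda y|}\,dm(\lambda)<\Big(\int_\T\log|x+\lambda y|\,dm(\lambda)\Big)^{1/2}=\sqrt{\log|x|}.\qedhere
\]
\end{proof}

\subsection{Proof of the approximation lemma}

\begin{proof}[Proof of Lemma \ref{lem-approx}]
It suffices to treat $g=0$. Indeed, for general $g$ one picks a polynomial $Q$ with $\|Q-g\|_{\BB}<\ve/2$, applies that case to $\vp-Q$ and $\ve/2$, and adds $Q$ to the result.

Set $\psi=3\vp/\ve$ and
\[
J(f)=\int_\Gamma\Phi(f-\psi)\,d\mu,\qquad J_*=\inf_{f\in\FF}J(f).
\]
Note that $0\leq J_*\leq J(0)<\infty$. Choose $R>2$ so large that $(J_*+1)/\Phi(R)<\ve/2$. With $c$ as in Lemma \ref{lem-peaks}, the number
\[
\delta=\min\{D(x,y):\ 2\leq|x|\leq R,\ c\leq|y|\leq1\}
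\]
is positive, by Lemma \ref{lem-gain} and compactness. Now fix $f\in\FF$ with
\[
J(f)<J_*+\min(1,\delta\ve/4),
\]
and let $u=f-\psi\in C(\Gamma)$. By Markov's inequality,
\begin{equation}\label{eq-tail}
\mu(\{|u|>R\})\leq J(f)/\Phi(R)<\ve/2.
\end{equation}

Apply Lemma \ref{lem-peaks} to the compact set $A=\{\zeta\in\Gamma:\ 2\leq|u(\zeta)|\leq R\}$. For large $n$, property (iii) ensures that $J(f+\lambda h_n)\geq J_*$ for all $\lambda\in\T$. Averaging over $\lambda$, we obtain
\[
J(f)-J_*\geq J(f)-\int_\T J(f+\lambda h_n)\,dm(\lambda)=\int_\Gamma D(u,h_n)\,d\mu.
\]
On $A$ the last integrand is non-negative, and by (ii) it is at least $\delta$ on a subset of measure at least $\mu(A)/2$. On $\Gamma\setminus A$ it is uniformly bounded and tends to $0$ pointwise, by (i). Letting $n\to\infty$, dominated convergence gives
\[
J(f)-J_*\geq\delta\mu(A)/2.
\]
By the choice of $f$, this forces $\mu(A)<\ve/2$. Together with \eqref{eq-tail}, it shows that the compact set $E=\{\zeta\in\Gamma:\ |u(\zeta)|\leq2\}$ has measure $\mu(E)>1-\ve$.

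The entire function $F=\ve f/3$ satisfies $\|F\|_{\BB}<2\ve/3$, and $|F-\vp|\leq2\ve/3$ on $E$. Its Taylor polynomials converge to it uniformly on $\overline\Omega$, hence also in Bloch norm by \eqref{eq-SP}. We take for $P$ one of sufficiently high degree.
\end{proof}

\section{Wild Bloch functions}

We first recall why convergence in Bloch norm implies locally uniform convergence. Let $0<s<1$ and $z\in s\overline\Omega$. For both domains, the function $t\mapsto\RR f(tz)$ vanishes at $0$ and is bounded on $\D$ by $(1-s^2)^{-1}\sup_\Omega\beta f$. By the Schwarz lemma, $\frac{d}{dt}f(tz)=\RR f(tz)/t$ obeys the same bound. Integrating over $[0,1]$ gives
\begin{equation}\label{eq-local}
|f(z)|\leq\frac{\|f\|_{\BB}}{1-s^2},\qquad z\in s\overline\Omega.
\end{equation}

\begin{proof}[Proof of the main theorem]
Let $(\vp_j)_{j\geq1}$ be a dense sequence in $C(\Gamma)$, and let $L_k=(1-1/k)\overline\Omega$ for $k\geq1$. Denote by $U_{j,k}$ the set of those $f\in\BB_0(\Omega)$ for which there are an integer $n\geq k$ and a compact set $E\subset\Gamma$ with
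\begin{equation}\label{eq-U}
\mu(E)>1-2^{-k}\quad\text{and}\quad\max_{\zeta\in E,\ w\in L_k}\big|f(r_n(\zeta-w)+w)-\vp_j(\zeta)\big|<2^{-k}.
\end{equation}

\emph{The set $U_{j,k}$ is open.} By convexity, the points $r_n\zeta+(1-r_n)w$ occurring in \eqref{eq-U} lie in $s\overline\Omega$, where $s=1-(1-r_n)/k<1$. By \eqref{eq-local}, condition \eqref{eq-U} persists, with the same $n$ and $E$, under small perturbations of $f$ in Bloch norm.

\emph{The set $U_{j,k}$ is dense.} Given $g\in\BB_0(\Omega)$ and $0<\ve<2^{-k}$, take $P$ and $E$ from Lemma \ref{lem-approx} with $\vp=\vp_j$. Since $P$ is uniformly continuous on $\overline\Omega$, we have $P(r_n(\zeta-w)+w)\to P(\zeta)$ uniformly on $\Gamma\times L_k$. So $P$ satisfies \eqref{eq-U} for large $n$, and $\|P-g\|_{\BB}<\ve$.

By Baire's theorem, $\bigcap_{j,k}U_{j,k}$ is a dense $G_\delta$ subset of $\BB_0(\Omega)$. Let $f$ belong to it, and let $\vp$ be $\mu$-measurable. For each $k$, Lusin's theorem and the density of $(\vp_j)_j$ provide an index $j_k$ such that $|\vp-\vp_{j_k}|<2^{-k}$ outside a set of measure less than $2^{-k}$. Since $f\in U_{j_k,k}$, there is $n_k\geq k$ such that
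\[
\max_{w\in L_k}\big|f(r_{n_k}(\zeta-w)+w)-\vp(\zeta)\big|<2^{1-k}
\]
for all $\zeta$ outside a set of measure less than $2^{1-k}$. By the Borel--Cantelli lemma, $\mu$-almost every $\zeta$ satisfies this inequality for all large $k$. Every compact subset of $\Omega$ lies in $L_k$ for all large $k$, so the required convergence holds. Finally, since $n_k\to\infty$, we can make $(n_k)_k$ increasing by passing to a subsequence.
\end{proof}

\section{Further remarks}

\subsection{Other measures}
No symmetry of $\mu$ was used. Given Borel probability measures $\mu_1,\mu_2,\dots$ on $\Gamma$, possibly singular, one may apply the theorem to $\sum_i2^{-i}\mu_i$. For a generic $f$ and any Borel function $\vp$, a single sequence $(n_k)_k$ then gives convergence almost everywhere with respect to every $\mu_i$.

\subsection{Weighted spaces}
The inner function method also gives results for weighted Bloch spaces of the disc and of the polydisc, under a sharp integral condition on the weight; see \cite{Limani} and \cite[Section 4]{CEZ}. These go beyond the main theorem, and we do not claim them here. Our argument uses that the constant $c$ in Lemma \ref{lem-peaks} does not depend on $n$, whereas a weight vanishing at the boundary would force the height of the peaks to decrease with their width.

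\begin{thebibliography}{99}

\bibitem{Al82} A.~B. Aleksandrov, \emph{The existence of inner functions in the ball}, Mat. Sb. \textbf{118(160)} (1982), 147--163.

\bibitem{Al84} A.~B. Aleksandrov, \emph{Inner functions on compact spaces}, Funktsional. Anal. i Prilozhen. \textbf{18} (1984), no.~2, 1--13.

\bibitem{AAN} A.~B. Aleksandrov, J.~M. Anderson and A.~Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. (3) \textbf{79} (1999), 318--352.

\bibitem{Bayart} F.~Bayart, \emph{Universal radial limits of holomorphic functions}, Glasg. Math. J. \textbf{47} (2005), 261--267.

\bibitem{BGNP} F.~Bayart, K.-G. Grosse-Erdmann, V.~Nestoridis and C.~Papadimitropoulos, \emph{Abstract theory of universal series and applications}, Proc. London Math. Soc. (3) \textbf{96} (2008), 417--463.

\bibitem{CEZ} S.~Charpentier, N.~Espoullier and R.~Zarouf, \emph{Bloch functions with wild boundary behavior in $\C^N$}, Bull. Lond. Math. Soc. \textbf{57} (2025), 1691--1707. References are to the version arXiv:2407.08294.

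\bibitem{Doubtsov} E.~Doubtsov, \emph{Little Bloch functions, symmetric pluriharmonic measures and Zygmund's dichotomy}, J. Funct. Anal. \textbf{170} (2000), 286--306.

\bibitem{HS} M.~Hakim and N.~Sibony, \emph{Fonctions holomorphes born\'ees sur la boule unit\'e de $\C^n$}, Invent. Math. \textbf{67} (1982), 213--222.

\bibitem{Ivrii} O.~Ivrii, \emph{Non-tangential ranges of holomorphic functions at Plessner points}, arXiv:2609.18785.

\bibitem{Limani} A.~Limani, \emph{Asymptotic polynomial approximation in the Bloch space}, arXiv:2403.08723.

\bibitem{Low} E.~L{\o}w, \emph{A construction of inner functions on the unit ball in $\C^p$}, Invent. Math. \textbf{67} (1982), 223--229.

\bibitem{MPW} M.~Menshikov, S.~Popov and A.~Wade, \emph{Non-homogeneous random walks: Lyapunov function methods for near-critical stochastic systems}, Cambridge Tracts in Mathematics, vol.~209, Cambridge University Press, 2017.

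\bibitem{Rudin} W.~Rudin, \emph{New constructions of functions holomorphic in the unit ball of $\C^n$}, CBMS Regional Conference Series in Mathematics, vol.~63, American Mathematical Society, 1986.

\bibitem{RW} J.~Ryll and P.~Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{Ullrich} D.~C. Ullrich, \emph{A Bloch function in the ball with no radial limits}, Bull. London Math. Soc. \textbf{20} (1988), 337--341.

\end{thebibliography}

\end{document}
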